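# A direct proof of the microsupport bound for affine Grothendieck–Springer sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract:** Bouthier proved that the affine Grothendieck–Springer sheaves are microsupported on the commuting pairs of compact elements. We give a short proof of this theorem, working directly with a test pair. It uses one tangent space computation, one square-zero lifting argument and the projection formula. No Tate modules and no prior results on singular support are needed.

**Contents.** Introduction. 1. Sheaves and local acyclicity. 2. Geometry of a transverse pair. 3. The microsupport bound.

## Introduction

### 0.1. Character sheaves and microsupports

Mirković and Vilonen [MV] characterized Lusztig's character sheaves over $\mathbb C$ by their singular support. For loop Lie algebras, Bouthier, Kazhdan and Varshavsky [BKV] constructed an analogue of the Grothendieck–Springer sheaf. Bouthier [Bo] then extended the microsupports of Beilinson and Saito [Be, Sa] to infinite-dimensional stacks, in order to bound the microsupport of such sheaves. Our purpose is to reprove that bound.

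### 0.2. The statement

Let $G$ be a connected reductive group over an algebraically closed field $k$, with Lie algebra $\mathfrak g$, and let $\ell$ be a prime invertible in $k$. Fix a nondegenerate $G$-invariant bilinear form $\kappa$ on $\mathfrak g$. One exists under the assumption of [Bo, §4] that the order of the Weyl group is invertible in $k$.

Write $L$ and $L^+$ for loops and arcs. Let $\mathfrak C\subset L\mathfrak g$ be the locus of compact elements, that is, the preimage of $L^+(\mathfrak g/\!/G)$. Consider
$$p:\mathcal B=[L^+\mathfrak g/L^+G]\longrightarrow \mathcal X=[L\mathfrak g/LG].$$
The pairing $\operatorname{Res}\kappa$ identifies $T^*\mathcal X$ with the stack of commuting pairs in $L\mathfrak g$ modulo $LG$. The main theorem of [Bo] (§0.2, proved in §4.2) reads as follows.

**Theorem 0.2.1 (Bouthier).** *For every renormalized local system $\mathcal L$ on $\mathcal B$, the closed cone*
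$$C_{\mathfrak g}=\big[\{(\gamma,\xi)\in\mathfrak C\times\mathfrak C:\ [\gamma,\xi]=0\}/LG\big]$$
*is a microsupport of $\mathcal S_{\mathcal L}=p_!\mathcal L$.*

This means that $h^!\mathcal S_{\mathcal L}$ is locally acyclic for $f$ whenever $\mathcal X\xleftarrow{h}\mathcal U\xrightarrow{f}Y$ is a $C_{\mathfrak g}$-transverse test pair. The definitions are recalled in §§1.3 and 2.1.

### 0.3. Relation to earlier work

The only earlier proof known to us is the original one. It first constructs singular supports on placid schemes from the theorems of Beilinson, Saito and Barrett. It then transports microsupports through a closed immersion, a quotient and an ind-proper map. The closed immersion is the hard step. There one proves that certain ind-schemes are formally smooth, using pro-cotangent complexes and two appendices on Tate modules and on results of Drinfeld and Gabber.

We show that much less is needed. The fibre product $Z=\mathcal U\times_{\mathcal X}L^+\mathfrak g$ is a scheme, and it suffices to prove $H_1(z^*L_{Z/Y})=0$ at each geometric point $z$. This only concerns square-zero extensions by a *field*. Their obstructions lie in a vector space, so no projectivity or descent theorem for modules is involved.

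The outline is the classical one for proper direct images [Be, Sa]: transversality makes a fibre product smooth over $Y$. It also underlies [Bo, §3.3]. Proposition 1.3.3 is a variant of the projection formula criterion for local acyclicity (see [Il2] and [BG, Appendix B]). Lemma 1.2.1 follows the dévissages of [BKV, §5] and [Bo, §1.3], and the passage to finite level in Proposition 2.3.2 is a pointwise form of an argument of [Bo, §1.1]. From [Bo] we use definitions only.

### 0.4. Organization

Section 1 gives a criterion for local acyclicity. Section 2 shows that $Z$ is pro-smooth over $Y$ after a covering. Section 3 combines the two.

## 1. Sheaves and local acyclicity

We recall the formalism of [BKV] and reduce local acyclicity to a vanishing statement. Stacks are $\infty$-stacks for the étale topology, and "fp" means finitely presented. A morphism and its base changes are denoted by the same letter.

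### 1.1. Placid objects

A *placid presentation* is an expression $P=\varprojlim P_\alpha$ as a cofiltered limit of affine $k$-schemes of finite type with smooth transition maps. A scheme is *placid* if it has an étale cover by such $P$. By noetherian approximation, a scheme locally fp over a placid scheme is placid.

An ind-scheme is *ind-placid* if it is a filtered union of qcqs placid schemes along fp closed immersions. An example is $LG$, which is an $L^+G$-torsor over the ind-projective affine Grassmannian $\mathrm{Gr}$.

A morphism is *ind-fp-proper* if, étale locally on every affine scheme over the target, it is a filtered union of fp proper algebraic spaces along closed immersions. This holds for $p$, whose pullback to $L\mathfrak g$ is the fp closed subfunctor $\{\mathrm{Ad}_g^{-1}\gamma\in L^+\mathfrak g\}$ of $\mathrm{Gr}\times L\mathfrak g$.

### 1.2. Categories of sheaves

The coefficient ring $\Lambda$ is $\overline{\mathbb Q}_\ell$, $\mathcal O_E$ or $\mathcal O_E/\ell^n$, with $E/\mathbb Q_\ell$ finite. For $X$ of finite type, $\mathcal D(X)$ is the ind-completion of the category of constructible complexes of finite Tor-dimension. For affine $X=\varprojlim X_\alpha$ one sets $\mathcal D(X)=\varinjlim\mathcal D(X_\alpha)$. For a stack one takes the limit over the affine schemes mapping to it. All transition functors are $!$-pullbacks.

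These functors are monoidal for $\otimes^!$, the Verdier dual of $\otimes$, whose unit is $\omega$. On an affine scheme the constructible objects are compact generators, and morphisms between them are computed as colimits over the finite levels.

We use three foundational facts.

* **(D1)** $\mathcal D$ satisfies étale descent [BKV, 5.2.8].
* **(D2)** If $g$ is ind-fp-proper, then $g^!$ has a left adjoint $g_!$, which commutes with $!$-pullbacks [BKV, 5.3.7]. For an fp closed immersion $i$, the functor $i_*=i_!$ is fully faithful.
* **(D3)** For an fp closed immersion $i$ into $[X/H]$, with $X$ and the group $H$ ind-placid, $i_*$ has a left adjoint $i^*$ [BKV, 5.5.7].

They are stated there for $\overline{\mathbb Q}_\ell$. Their proofs use only the six operations in finite type and apply to each $\Lambda$.

An object of $\mathcal D(\mathcal B)$ is a *renormalized local system* if its pullback to $L^+\mathfrak g$ comes from $\omega\otimes\mathcal E$, for a local system $\mathcal E$ on some jet space $\mathfrak g_m=L^+\mathfrak g/t^mL^+\mathfrak g$.

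**Lemma 1.2.1.**

(i) *If $g$ is ind-fp-proper, then $g_!(A\otimes^!g^!N)\simeq g_!A\otimes^!N$.*

(ii) *Let $e$ be a base change of a pro-étale morphism of affine schemes. The right adjoint $e_*$ of $e^!$ commutes with $!$-pullbacks, and $e_*A\otimes^!N\simeq e_*(A\otimes^!e^!N)$.*

*Proof.* For constructible complexes in finite type, these statements are Verdier dual to the usual base change and projection formulas.

(i) By (D2) we may assume that the target is affine. Both sides commute with colimits. If $g$ is fp proper, we may therefore take $A,N$ constructible and descend everything to finite type. In general the source is a union of fp proper spaces, with inclusions $i_n$, and $A=\varinjlim i_{n!}i_n^!A$. Apply the previous case to $i_n$ and $gi_n$.

(ii) Suppose first that the target $W$ is affine. As $e^!$ preserves compact objects, $e_*$ commutes with colimits. Write $e$ as a cofiltered limit of étale maps $e_\beta$ between affine schemes of finite type. Let $A$ be constructible, with models $A_\beta$. Testing against constructible objects gives
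$$e_*A=\varinjlim\,(e_{\beta*}A_\beta)|_W.$$
Both assertions thus pass from the $e_\beta$ to $e$. Since these functors $e_*$ commute with pullback, they assemble to the right adjoint over any stack, where the formula can then be checked on affine schemes. ∎

### 1.3. A criterion for local acyclicity

Let $\mathcal U=[X/H]$ be as in (D3). Let $f:\mathcal U\to Y$ be a morphism to a smooth scheme of finite type, and let $K\in\mathcal D(\mathcal U)$.

For a geometric point $s$ of $Y$, let $S$ be the strict henselization at $s$, with closed point $i_s$. Let $K_S$ be the pullback of $K$ to $\mathcal U_S=\mathcal U\times_YS$, which is again as in (D3). Let $j:\eta\to S$ be the spectrum of a separable closure of a residue field of $S$. Then $j=\iota e$, with $e$ pro-étale and $\iota$ a closed immersion. Put
$$j^*=e^!\iota^*,\qquad j_*=\iota_*e_*,\qquad \phi_\eta(K)=\operatorname{Cone}(K_S\to j_*j^*K_S).$$

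**Definition 1.3.1** ([Bo, §1.4]). The complex $K$ is *locally acyclic* for $f$ if $i_s^*\phi_\eta(K)=0$ for all $s$ and $\eta$.

**Remark 1.3.2.** Two conventions are implicit in [Bo], where this definition is said to agree with Deligne's. The first is that $j$ has target $S$ rather than $Y$. The second is that for $\ell$-adic coefficients the limit defining $e_*$ is taken modulo $\ell^n$. Without them, the constant sheaf on $\mathbb A^1$ would not be locally acyclic for the identity.

Accordingly, for a $\overline{\mathbb Q}_\ell$-complex we verify the definition on all reductions of an $\mathcal O_E$-model. Condition $(\star)$ below needs no such convention on coefficients, and we prove it for $\overline{\mathbb Q}_\ell$ as well.

**Proposition 1.3.3.** *Assume that for every $s$, every closed immersion $i:T\to S$ and every $M\in\mathcal D(S)$,*
$$i^*M=0\quad\Longrightarrow\quad i^*(K_S\otimes^!f^!M)=0.\tag{$\star$}$$
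*Then $\phi_\eta(K)\simeq K_S\otimes^!f^!\phi_\eta(\omega_Y)$, the last cone being formed for $\mathrm{id}_Y$. If $\Lambda$ is finite, then $K$ is locally acyclic for $f$.*

*Proof.* Put $\Phi=K_S\otimes^!f^!(-)$, so that $\Phi(\omega_S)=K_S$. By (D2) and Lemma 1.2.1(i),
$$\Phi(\iota_*N)=\iota_*(\iota^!K_S\otimes^!f^!N).$$
Apply $\Phi$ to the triangle $M\to\omega_S\to\iota_*\iota^*\omega_S$. The first term of the result is killed by $\iota^*$, by $(\star)$, and the third lies in the image of $\iota_*$. Hence the second arrow is the unit $K_S\to\iota_*\iota^*K_S$.

By Lemma 1.2.1(ii), the functor $\iota^!K_S\otimes^!f^!(-)$ commutes with the unit $\mathrm{id}\to e_*e^!$. So $\Phi$ carries $\omega_S\to j_*j^*\omega_S$ to $K_S\to j_*j^*K_S$. This is the first assertion.

If $\Lambda$ is finite, then $i_s^*j_*\Lambda=R\Gamma(\eta,\Lambda)=\Lambda$. Since $Y$ is smooth, this says that $i_s^*\phi_\eta(\omega_Y)=0$. Now apply $(\star)$ with $i=i_s$. ∎

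## 2. Geometry of a transverse pair

This section involves no sheaves. Its goal is Proposition 2.3.2, and the key step is Lemma 2.2.2.

### 2.1. Test pairs

A stack is *formally smooth* if, for every square-zero extension $R'\to R$, every $R$-point lifts after a faithfully flat extension of $R'$. A *test pair* is a diagram $\mathcal X\xleftarrow{h}\mathcal U\xrightarrow{f}Y$ in which:

* $\mathcal U$ is formally smooth, and is a disjoint union of quotients $[X/H]$ with $X$ and $H$ ind-placid;
* $h$ is representable by schemes, not necessarily quasi-compact;
* $Y$ is smooth of finite type.

The test pairs of [Bo, §§3.1–3.2] satisfy further conditions, which we do not need.

A covector of $[X/H]$ is a covector of $X$ that kills the orbit directions. It is determined by its values on first-order deformations. The pair is *$C$-transverse* if, at each geometric point $u$ of $\mathcal U$,
$$\xi\in C_{h(u)},\quad \nu\in T^*_{f(u)}Y,\quad dh(\xi)+df(\nu)=0\quad\Longrightarrow\quad \xi=0,\ \nu=0.\tag{1}$$
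This combines the two usual conditions, that $h$ be $C$-transverse and that $f$ be $h^\circ C$-transverse. A closed cone $C$ with closed base is a *microsupport* of $\mathcal S$ if $h^!\mathcal S$ is locally acyclic for $f$ for every $C$-transverse pair. The base of $C_{\mathfrak g}$ is $[\mathfrak C/LG]$, which is closed.

From now on we fix a $C_{\mathfrak g}$-transverse pair. Local acyclicity can be checked on each summand of $\mathcal U$ and locally on $Y$. We therefore assume that $\mathcal U=[X/H]$ and $Y=\operatorname{Spec}B$.

Put $U=\mathcal U\times_{\mathcal X}L\mathfrak g$. It is an $LG$-torsor over $\mathcal U$, and it is the union of the *schemes* $U_n=\mathcal U\times_{\mathcal X}t^{-n}L^+\mathfrak g$. Since $G$ is smooth and affine, points of $LG$ lift along square-zero extensions. The torsor is étale locally trivial, so $U$ is formally smooth. Finally, put
$$\psi:U\to L\mathfrak g\to Q=L\mathfrak g/L^+\mathfrak g,\qquad Z=\psi^{-1}(0)=U_0.$$

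### 2.2. Infinitesimal lifting

Let $k'/k$ be an algebraically closed field. Let $z\in Z(k')$, with images $\gamma\in\mathfrak g(k'[[t]])$, $u\in\mathcal U(k')$ and $y\in Y(k')$.

**Lemma 2.2.1.** *The map $(d\psi,df):T_zU\to Q(k')\oplus T_yY$ is surjective.*

*Proof.* Under $\operatorname{Res}\kappa$, the full linear dual of $Q(k')$ is $\mathfrak g(k'[[t]])$. Suppose that $(\xi,\nu)\in\mathfrak g(k'[[t]])\oplus T_y^*Y$ vanishes on the image.

The action of $x\in\mathfrak g(k'((t)))$ on $z$ gives a tangent vector with image $([x,\gamma],0)$. Hence
$$0=\operatorname{Res}\kappa([x,\gamma],\xi)=\operatorname{Res}\kappa(x,[\gamma,\xi])$$
for all $x$, and so $[\gamma,\xi]=0$. Both $\gamma$ and $\xi$ are integral, hence compact. Thus $(\gamma,\xi)$ lies in $C_{\mathfrak g}$.

Every first-order deformation of $u$ lifts to one of $z$, because the torsor is trivial over $k'[\epsilon]$. Therefore $dh(\xi)+df(\nu)=0$, and (1) gives $(\xi,\nu)=0$. ∎

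**Lemma 2.2.2.** *The cotangent complex of $Z\to Y$ satisfies $H_1(z^*L_{Z/Y})=0$.*

*Proof.* Let $\operatorname{Spec}R\subset Z$ be an affine open containing $z$. The dual of our vector space is $\operatorname{Ext}^1_R(L_{R/B},k')$. By [Il1, III.1.2.3], it classifies the square-zero extensions of $B$-algebras
$$0\to k'\to R'\to R\to0.$$
Fix one. Since $U$ is formally smooth, there is a faithfully flat map $R'\to A'$ and a point $v\in U(A')$ lifting the tautological point of $Z(A'/I)$, where $I=k'\otimes_{R'}A'$. The square-zero ideal $I$ is a $k'$-vector space, on which $R$ acts through $z$.

Let $y'\in Y(A')$ be given by the $B$-algebra structure. The failure of $v$ to be a $Y$-morphism into $Z$ is measured by
$$\delta(v)=(\psi(v),\,f(v)-y')\in(Q(k')\oplus T_yY)\otimes_{k'}I.$$
By Lemma 2.2.1, $\delta(v)$ is the image of some $D\in T_zU_n\otimes_{k'}I$. We take $n$ large enough that $v\in U_n(A')$. Then $D$ is an $I$-valued derivation on the scheme $U_n$, and $v-D$ is another lift, with $\delta(v-D)=0$.

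This lift lands in $Z$, hence in the open subscheme $\operatorname{Spec}R$. It is therefore a $B$-algebra map $R\to A'$ lifting $R\to A'/I$. In other words, the class of $R'$ vanishes in $\operatorname{Ext}^1_R(L_{R/B},I)$. By faithful flatness, $k'\to I$ is an injection of $k'$-vector spaces, so it splits. Hence the class of $R'$ is zero. ∎

### 2.3. Passage to finite level

The definition of a test pair provides the ind-placid atlas $X$, but it does not say that $Z$ is placid. An auxiliary factor takes care of this.

**Lemma 2.3.1.** *There is a scheme $F$, with a $k$-point and a placid presentation by smooth $k$-schemes, such that $Z\times F$ is placid.*

*Proof.* Choose a placid fp closed subscheme of $H$ containing $1$, and in it an étale neighbourhood $H'=\varprojlim H'_\alpha$ of $1$ with a placid presentation. Let $F$ be the fibre of one projection $H'\to H'_\alpha$ through a $k$-point above $1$. It has the required presentation, and $F\to H$ is locally fp.

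Cover $Z$ by affine étale $Z$-schemes $V$ over which the $H$-torsor $X\to\mathcal U$ is trivial. The composite
$$V\times F\to V\times H\simeq X\times_{\mathcal U}V\to X\times_{\mathcal U}U$$
is locally fp, because $Z\to U$ is an fp closed immersion. Its target is an $LG$-torsor over $X$.

Being affine, $V\times F$ lies over a placid fp closed subscheme $X_0$ of $X$. Choose an affine étale cover $X'\to X_0$ trivializing this torsor. The induced étale cover of $V\times F$ is quasi-compact and locally fp over the ind-placid ind-scheme $X'\times LG$. It is therefore placid. ∎

Call a $Y$-scheme *pro-smooth* if it is a cofiltered limit of smooth affine $Y$-schemes.

**Proposition 2.3.2.** *The scheme $Z\times F$ has an étale cover by pro-smooth $Y$-schemes.*

*Proof.* Let $P\to Z\times F$ be étale, with a placid presentation $P=\varprojlim P_\alpha$. Choose $\alpha$ such that $P\to Y$ factors through $P_\alpha$. At a geometric point $x$ of $P$ we have an exact sequence
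$$H_2(x^*L_{P/P_\alpha})\to H_1(x^*L_{P_\alpha/Y})\to H_1(x^*L_{P/Y}).$$
The complexes $L_{P/P_\alpha}$ and $L_{F/k}$ are flat modules in degree $0$, being filtered colimits of projective ones. So the left term vanishes, and the right term vanishes by Lemma 2.2.2.

By the Jacobian criterion, $P_\alpha\to Y$ is smooth on an open set containing the image of $P$. For large $\beta$ this open set contains the image of $P_\beta$, and then $P_\beta\to Y$ is smooth. ∎

## 3. The microsupport bound

We now prove Theorem 0.2.1. We keep the pair fixed in §2.1 and put $K=h^!\mathcal S_{\mathcal L}$. The first three steps establish $(\star)$ for every $\Lambda$. The last one treats integral models.

**Step 1: Adjunction.** Put $\mathcal Z=\mathcal U\times_{\mathcal X}\mathcal B=[Z/L^+G]$ and $a=fp:\mathcal Z\to Y$. We keep the letter $\mathcal L$ for its pullbacks. Fix $i:T\to S$ and $M$ with $i^*M=0$, and let $N\in\mathcal D(\mathcal U_T)$. By (D2) and Lemma 1.2.1(i),
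$$K_S\otimes^!f^!M=p_!(\mathcal L\otimes^!a^!M).$$
Hence the complexes of morphisms satisfy
$$\operatorname{Hom}\big(i^*(K_S\otimes^!f^!M),N\big)=\operatorname{Hom}_{\mathcal Z_S}(\mathcal L\otimes^!a^!M,\ i_*p^!N).\tag{2}$$
We must show that (2) vanishes.

Write $S=\varprojlim Y_\beta$, with $Y_\beta$ affine and étale over $Y$, and descend $T$ to closed subschemes $T_\beta\subset Y_\beta$. Write $M$ as a filtered colimit of constructible objects $M'$. Since $i^*M=0$, it is also the colimit of the fibres of $M'\to i_*i^*M'$. We may thus assume that $M$ comes from a constructible complex $M_\beta$ on $Y_\beta$ with zero stalks along $T_\beta$.

For $W\to\mathcal Z$, let $\mathcal H(W)$ be the right side of (2) computed after pullback to $W_S$. By (D1), $\mathcal H$ is an étale sheaf.

**Step 2: Vanishing on pro-smooth schemes.** Let $W\to Z$ be a morphism with $W=\varprojlim W_\alpha$ pro-smooth over $Y$. Then $W_S=\varprojlim W_\alpha\times_YY_\beta$, and $W\to\mathfrak g_m$ factors through $W_\alpha$ for large $\alpha$. For large $\alpha$ and $\beta$, the object $\mathcal L\otimes^!a^!M$ therefore comes from
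$$\mathcal E\otimes \mathrm{pr}^!M_\beta,\qquad \mathrm{pr}:W_\alpha\times_YY_\beta\to Y_\beta.$$
As $\mathrm{pr}$ is smooth, $\mathrm{pr}^!$ is $\mathrm{pr}^*$ up to shift and twist. So this complex has zero stalks over $T_\beta$, and it has no nonzero morphism to a complex supported there.

Now pass to the colimit over $\alpha$ and $\beta$. We find that $\operatorname{Hom}_{W_S}(\mathcal L\otimes^!a^!M,i_*N')=0$ for constructible $N'$. By compactness of the source, the same holds for all $N'$. Thus $\mathcal H(W)=0$.

**Step 3: Descent.** An affine scheme étale over a pro-smooth $Y$-scheme is again pro-smooth. By Step 2 and the sheaf property, $\mathcal H$ vanishes on every $Z$-scheme that has an étale cover by pro-smooth $Y$-schemes.

The map $Z\times F\to\mathcal Z$ has sections étale locally. The terms of its Čech nerve are
$$(Z\times F)\times(L^+G\times F)^n,\qquad n\ge0,$$
and they map to $Y$ through the first factor. Both $L^+G$ and $F$ are pro-smooth over $k$, so each term has such a cover by Proposition 2.3.2. Therefore $\mathcal H(\mathcal Z)=0$, which proves $(\star)$. By Proposition 1.3.3, $K$ is locally acyclic for $f$ when $\Lambda$ is finite.

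**Step 4: Integral models.** Let $\Lambda=\overline{\mathbb Q}_\ell$. Local systems have no negative Ext groups, so the descent datum of $\mathcal L$ is an ordinary equivariant structure. For large $m$, it makes $\mathcal E$ equivariant under the jet group $G_m=G(k[t]/t^m)$, and everything is defined over a finite extension $E/\mathbb Q_\ell$.

Choose an $\mathcal O_E$-lattice in $\mathcal E$ on the affine space $\mathfrak g_m$. Its two pullbacks to the connected variety $G_m\times\mathfrak g_m$ agree along $\{1\}\times\mathfrak g_m$, hence everywhere. The lattice thus defines a model $\mathcal L_0$ of $\mathcal L$ on $\mathcal B$.

The functor $h^!p_!$ commutes with extension of scalars. So $h^!p_!\mathcal L_0$ is a model of $K$, and its reductions $h^!p_!(\mathcal L_0/\ell^n)$ are locally acyclic for $f$ by Step 3. This proves Theorem 0.2.1. ∎
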